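# Self-Repellent Random Walks on General State Spaces – Achieving Zero Asymptotic Variance via Gaussian Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study history-dependent Markov chain Monte Carlo (MCMC) on arbitrary state spaces. Given any Markov kernel that preserves a target $\mu$, and a bounded family of features, we construct a self-repellent walk that accepts or rejects the moves of the kernel according to a running sum of features with a Gaussian initial value. The walk preserves $\mu$ exactly. Its unweighted average satisfies a finite-time oracle inequality with a universal constant: the error is $O(\sqrt{\log n}/n)$ on the span of the features, and of the usual Monte Carlo order on the remainder. No drift, mixing or stability assumption is needed. With sufficiently rich features, one walk has zero asymptotic variance for every function whose asymptotic variance under a reversible base chain is finite. For random walk Metropolis on $\mathbb R^d$, we obtain error close to $1/n$ on Stein function classes. On the torus, we obtain the minimax rate over Sobolev classes up to logarithms, with a ballistic rather than diffusive dependence on the step size.

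## 1 Introduction

A Markov chain keeps no record of which regions it has oversampled. Doshi, Hu and Eun (2023) showed how much such a record is worth. Their self-repellent random walk (SRRW) modifies a reversible chain on a finite graph by discouraging moves to frequently visited nodes. Under a stability assumption, its asymptotic variance tends to zero as the repellence grows. Ding and Anantharam (2026) later obtained error $O(\sqrt{\log n}/n)$ for a related walk on a finite set.

Both results describe the regime in which every state has been visited many times. On a continuous space, or one with exponentially many configurations, that regime is never reached. The extension to $\mathbb R^d$ by Hu et al. (2026a) records the average score, and its error remains of order $n^{-1/2}$. Is vanishing variance peculiar to small finite spaces? We show that it is a general phenomenon, and quantify it at every finite time.

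Let $\mu$ be a probability measure on a standard Borel space $\mathcal X$. Let $P$ be any Markov kernel with $\mu P=\mu$, and let $P^*$ be its time reversal. We estimate $\mu(f)$ by the plain average $\hat\mu_n(f)=n^{-1}\sum_{k=1}^nf(X_k)$, and write
$$\bar f=f-\mu(f),\qquad \mathrm{err}_n(f)=\big(\mathbb E[\hat\mu_n(\bar f)^2]\big)^{1/2}.$$

**The transition kernel:** Fix a measurable *feature map* $\omega:\mathcal X^2\to\ell^2$ with $\|\omega(x,y)\|\le1$, and put
$$\phi(x)=\int P(x,dy)\,\omega(x,y)-\int P^*(x,dy)\,\omega(y,x).$$
For example, if $P$ is reversible and $\omega(x,y)=\frac12(\psi(x)-\psi(y))$, then $\phi=(I-P)\psi$.

The walker carries a memory $\theta$. It starts nearly Gaussian, and each visit to $x$ adds $\alpha\phi(x)$ to it. A proposal $y\sim P(x,\cdot)$ is accepted with probability
$$\frac{\tfrac12+[\alpha\langle\theta,\omega(x,y)\rangle]}{a(x,\theta)}.\tag{1}$$
Here $[\cdot]$ is truncation to $[-0.1,0.1]$, and $a$ is an explicit factor close to one. At $\alpha=0$ this is the lazy chain $\bar P=(I+P)/2$. On a graph, a natural choice of $\omega$ makes the numerator decrease with the visit count of $y$ and increase with that of $x$ (Section 5).

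**Our Contribution:**

1. We choose $a$ so that, after a rarely used correction, the walker and its memory have an explicit stationary law. The position has law $\mu$, and the memory has density at most $1.3$ relative to a standard Gaussian. Its size in a given direction therefore depends neither on the state space nor on the mixing of $P$.

2. We prove that, for all $n\ge2$ and $f\in L^2(\mu)$,
$$\mathrm{err}_n(f)\le C\inf_{h\in\ell^2}\left\{\frac{\sqrt{\log n}}{n}\,\|h\|+\frac{\|\bar f-\langle h,\phi\rangle\|_{-1}}{\sqrt n}\right\},\tag{2}$$
where $C$ is universal. For reversible $P$, the norm $\|\cdot\|_{-1}$ is equivalent to the asymptotic standard deviation under $\bar P$. The sampler does not depend on $f$, $h$ or $n$. We know of no earlier bound of this form for an arbitrary base kernel.

3. For reversible $P$, we show that the asymptotic variance is at most that of $\bar P$ with the best control variate $\langle h,\phi\rangle$. For rich features it is zero.

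4. We give explicit features for graphs and for random walk Metropolis, together with lower bounds. For smooth functions on the torus, a walk with step size $\eta$ reaches accuracy $\epsilon$ in $\tilde O(1/(\eta\epsilon))$ steps. The base chain needs order $1/(\eta\epsilon)^2$.

**Related Works:** The history-driven targets of Hu, Ma and Eun (2025) extend the SRRW to non-reversible samplers on finite spaces. Hu et al. (2026a) treat $\mathbb R^d$ under uniform drift and regularity conditions. They prove a central limit theorem in which the covariance of the average score decreases with the repellence; see also Hu, Chen and Eun (2026b). Rates close to $1/n$ on discrete spaces are known for rotor walks (Holroyd and Propp, 2010), for herded Gibbs sampling in certain models (Bornn et al., 2013), and from Ding and Anantharam (2026). For the quasi-Monte Carlo approach to Markov chains, see Chen, Dick and Owen (2011) and Dick, Rudolf and Zhu (2016). Control variates use functions like our $\phi$ to correct an estimate after the run (Dellaportas and Kontoyiannis, 2012; Oates, Girolami and Chopin, 2017). They leave the exploration of the chain unchanged.

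Our starting point is that certain *continuous-time* self-repelling processes have Gaussian invariant measures (Horváth, Tóth and Vető, 2012; Benaïm and Gauthier, 2017; Eberle and Lörler, 2025). The same idea appears in online vector balancing, in the Gaussian fixed point walk of Liu, Sah and Sawhney (2022). Related methods include those of Alweiss, Liu and Sawhney (2021), Dwivedi et al. (2019) and Dwivedi and Mackey (2024). There the incoming vectors do not depend on earlier decisions. Here they do, through the position of the walker, and each must be counted with weight one. The factor $a$ and the martingale decomposition built from it address these difficulties. We also borrow sign reversal on rejection from lifted samplers (Gustafson, 1998; Diaconis, Holmes and Neal, 2000), and the use of forward and backward martingales from Lyons and Zheng (1988).

**Structure of the paper:** Section 2 defines the walk, and Section 3 identifies its stationary law. Section 4 states the main results. Section 5 gives applications and lower bounds, and Section 6 concludes. Proofs are in the appendices.

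## 2 Algorithmic setup

### 2.1 Preliminaries

**Basic Notations:** Unless stated otherwise, $C$ denotes a universal constant that may change from line to line. We write $S_n(f)=\sum_{k=1}^nf(X_k)$, and $\|\cdot\|_p$ for the $L^p$ norm.

**Divergence:** Let $Q(dx,dy)=\mu(dx)P(x,dy)=\mu(dy)P^*(y,dx)$. For a function $\xi$ on $\mathcal X^2$, define
$$\xi^+(x)=\int P(x,dy)\xi(x,y),\qquad \xi^-(x)=\int P^*(x,dy)\xi(y,x),\qquad \operatorname{div}\xi=\xi^+-\xi^-.$$
Thus $\phi=\operatorname{div}\omega$ and $\|\phi(x)\|\le2$. The operator $\operatorname{div}:L^2(Q)\to L^2(\mu)$ has norm at most $2$, and is the adjoint of $\partial g(x,y)=g(x)-g(y)$. Set
$$\|r\|_{-1}=\inf\{\|\xi\|_{L^2(Q)}:\operatorname{div}\xi=r\}\in[0,\infty].$$
Since $\operatorname{div}\partial=2I-P-P^*$, polar decomposition gives $\|r\|_{-1}^2=\langle r,(2I-P-P^*)^{-1}r\rangle_\mu$ in the spectral sense. When the infimum is finite, it is attained in the closure of the range of $\partial$. In particular, the minimizer is antisymmetric if $P$ is reversible.

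For reversible $P$, the asymptotic variance is $\sigma_P^2(r)=\langle r,(I+P)(I-P)^{-1}r\rangle_\mu$ (Kipnis and Varadhan, 1986). Hence
$$\sigma_P^2(r)=4\|r\|_{-1}^2-\|r\|_2^2,\qquad \sigma_{\bar P}^2(r)=8\|r\|_{-1}^2-\|r\|_2^2.\tag{3}$$

**Gaussian memory:** Let $\gamma$ be the standard Gaussian product measure on $\mathbb R^{\mathbb N}$. For $v\in\ell^2$, put $\langle\theta,v\rangle=\sum_i\theta_iv_i$, with value zero if the series diverges. Under $\gamma$, the series converges almost surely and in $L^2$, and has law $N(0,\|v\|^2)$. The Cameron–Martin formula states that
$$\int F(\theta+v)\,\gamma(d\theta)=\int F(\theta)\,e^{\langle\theta,v\rangle-\|v\|^2/2}\,\gamma(d\theta).$$
With finitely many features, $\theta$ is an ordinary vector.

### 2.2 The self-repellent iteration

Let $\beta(z)=z/(1-e^{-z})$ and $\mathbb D=\{z\in\mathbb C:|z|\le1/2\}$. For $s\ge0$, $u\in\mathbb R$ and $Y\sim N(0,s)$, define
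$$T_sF(u)=\mathbb E\big[F(u+iY)\,\mathbf 1\{u+iY\in\mathbb D\}\big],\qquad a_s=1+T_s(\beta-1).\tag{4}$$
The function $a_s$ is real by symmetry. It takes values in $[0.7,1.3]$ by Lemma 3.1 below. Given $\alpha>0$, set
$$v=\alpha\phi(x),\qquad s=\|v\|^2,\qquad u=\langle\theta,v\rangle,\qquad a(x,\theta)=a_s(u),\qquad b(x,\theta)=a_s(-u),$$
$$J_\theta(x,y)=\tfrac12+[\alpha\langle\theta,\omega(x,y)\rangle],\qquad \Delta(x,\theta)=(a-J_\theta^+)-(b-J_\theta^-).$$
Since $J_\theta\in[0.4,0.6]$, both $a-J_\theta^+$ and $b-J_\theta^-$ are at least $0.1$. One step from $(x,\theta)$ has two parts.

- **Move.** Draw $y\sim P(x,\cdot)$ and go to $y$ with probability $J_\theta(x,y)/a(x,\theta)$. Otherwise stay at $x$ and, with probability $\max(\Delta,0)/(a-J_\theta^+)$, replace $\theta$ by $-\theta$.
- **Update.** Evaluate $u,s,v$ at the resulting pair. Replace $\theta$ by $\theta+v$ with probability $\min\{1,e^{-u-s/2}a_s(u+s)/a_s(-u)\}$, and by $-\theta$ otherwise.

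We call either sign reversal a *flip*.

Fix an integer $N_0\ge2$, and let $N_{-1}=0$ and $N_{j+1}=N_j^2$ for $j\ge0$. *Epoch* $j$ consists of the steps $N_{j-1}<k\le N_j$, and uses
$$\alpha=\alpha_j=\frac1{30\sqrt{\log N_j}}.$$
At the start of each epoch, the memory is drawn afresh from $a(x,\theta)\gamma(d\theta)$, where $x$ is the current position. This can be done by rejection sampling from $\gamma$.

Step $k$ starts at $(X_{k-1},\theta_k^-)$, is at $(X_k,\theta_k')$ after the move, and ends at $(X_k,\theta_k)$. Within an epoch, $\theta_{k+1}^-=\theta_k$. We take $X_0\sim\mu$; Remark 4.4 treats other starts.

## 3 Stationarity of the walk and its memory

The move creates a net outflow $u$ at $x$ when truncation is inactive. The update multiplies the Gaussian density by $e^{-u-s/2}$. The function $a_s$ is designed to compensate for both effects, up to exponentially small errors. Write $\dot a_s=T_s\beta'$. Proofs for this section are in Appendix A.

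**Lemma 3.1.** *Let $0\le s\le1/20$. Then $0.7\le a_s\le1.3$, $|\dot a_s|\le1$, and $\mathbb E\,a_s(U)=1$ for $U\sim N(0,s)$. For $|u|\le1/4$, the following hold with additive errors at most $Ce^{-0.08/s}$, and exactly if $s=0$:*
$$a_s(u)-a_s(-u)\approx u,\tag{5}$$
$$e^{-u-s/2}a_s(u+s)\approx a_s(-u),\tag{6}$$
$$e^{-u-s/2}\dot a_s(u+s)\approx\dot a_s(u)-1+a_s(-u).\tag{7}$$

The lemma applies in every epoch, because $s\le4\alpha^2<1/20$. The flips remove the errors in (5) and (6), as well as the error caused by truncation.

**Theorem 3.2 (Exact stationarity).** *In every step, $(X_{k-1},\theta_k^-)$ and $(X_k,\theta_k)$ have law $a\,d\mu\,d\gamma$, and $(X_k,\theta_k')$ has law $b\,d\mu\,d\gamma$. In particular, $X_k\sim\mu$ and $\hat\mu_n(f)$ is unbiased. A step of epoch $j$ contains a flip with probability at most $CN_j^{-4}$.*

**Remark 3.3 (Omitting the flips).** Given a horizon $n$, take $N_0=n$ and never flip. The resulting walk can be coupled to agree with the exact one for $n$ steps, except with probability $Cn^{-3}$. Its mean square error is therefore larger by at most $Cn^{-3}\|\bar f\|_\infty^2$. Its memory is
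$$\theta_k=\theta_1^-+\alpha k\,\hat\mu_k(\phi),$$
so, given $\theta_1^-$, it is a nonlinear Markov chain driven by its empirical measure. It does not need the integrals $J_\theta^\pm$. With finitely many features, it stores one number per feature. With infinitely many, it needs only inner products of features, and the required Gaussian variables can be generated sequentially. The cost per step then grows with time.

## 4 Main results – Finite-time error and zero asymptotic variance

Proofs for this section are in Appendix B.

**Theorem 4.1 (Oracle inequality).** *There is a universal constant $C$ such that, for every $(\mathcal X,\mu,P,\omega)$ as above, every $f\in L^2(\mu)$, every $h\in\ell^2$ and every $n\ge1$,*
$$\mathrm{err}_n(f)\le C\left(\frac{\sqrt{\log(N_0+n)}}{n}\,\|h\|+\frac{\|\bar f-\langle h,\phi\rangle\|_{-1}}{\sqrt n}\right).$$

Taking $N_0=2$ gives (2). The choice $h=0$ gives the usual Monte Carlo bound at every $n$, so the repellence has no harmful transient phase. The next theorem gives pathwise rates and a variance comparison with constant one.

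**Theorem 4.2 (Almost sure convergence and variance ordering).** *Let $f\in L^2(\mu)$ satisfy $\|\bar f\|_{-1}<\infty$.*

*(a) Almost surely, $\hat\mu_n(f)\to\mu(f)$. If $\bar f=\langle h,\phi\rangle$, then almost surely*
$$\limsup_{n\to\infty}\frac{n}{\log n}\,|\hat\mu_n(f)-\mu(f)|\le C\|h\|.$$

*(b) If $P$ is reversible, then*
$$\limsup_{n\to\infty}n\,\mathrm{err}_n(f)^2\le\inf_{h\in\ell^2}\sigma_{\bar P}^2\big(\bar f-\langle h,\phi\rangle\big)\le\sigma_{\bar P}^2(\bar f).$$

**Corollary 4.3 (Zero asymptotic variance).** *Let $\omega(x,y)=\frac12(\psi(x)-\psi(y))$, where $\|\psi(x)\|\le1$ and the coordinates of $\psi$ span a dense subspace of $L^2(\mu)$. Then*
$$n\,\mathrm{err}_n(f)^2\longrightarrow0$$
*for every $f\in L^2(\mu)$ with $\|\bar f\|_{-1}<\infty$.*

Such a $\psi$ exists on every standard Borel space: take $\psi_i=2^{-i}\mathbf 1_{A_i}$, where the $A_i$ enumerate a countable generating algebra. For reversible $P$, the corollary covers every $f\in L^2(\mu)$ with finite asymptotic variance. If $P$ also has a spectral gap, it covers all of $L^2(\mu)$.

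**Remark 4.4 (Other starts).** If $X_0\sim\mu_0\ll\mu$, the path law has density $(d\mu_0/d\mu)(X_0)$ relative to the one above. Almost sure statements are therefore unchanged, and Corollary 4.3 gives $\sqrt n\,\hat\mu_n(\bar f)\to0$ in probability. If $\mu_0\le M\mu$, all mean square error bounds hold with an extra factor $M$.

## 5 Applications and lower bounds

Take $N_0=2$, or $N_0=n$ if the horizon is known, and let $n\ge2$. Proofs are in Appendix C.

**Graphs:** Let $P$ be irreducible and reversible on a finite set with at least two points. Let $Q_*$ be the smallest positive value of $Q_{xy}=\mu_xP_{xy}$ with $x\ne y$. Use one coordinate vector $\mathbf e_{\{x,y\}}$ per edge, and set
$$\omega(x,y)=\pm\sqrt{Q_*/Q_{xy}}\;\mathbf e_{\{x,y\}},$$
with opposite signs for the two orientations and $\omega=0$ elsewhere. In the absence of flips, $\langle\theta,\omega(x,y)\rangle$ equals its value at the start of the epoch plus
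$$2\alpha Q_*\big(L(x)/\mu_x-L(y)/\mu_y\big),$$
where $L$ counts visits in the epoch. Thus the rule uses the same local statistics as the SRRW.

**Corollary 5.1.** *For every $f$,*
$$\mathrm{err}_n(f)^2\le C\big(\sigma_P^2(\bar f)+\operatorname{Var}_\mu f\big)\min\left\{\frac1n,\ \frac{\log n}{Q_*n^2}\right\}.$$

For simple random walk on a graph with $|E|$ edges, $Q_*=1/(2|E|)$. The improvement thus appears after about $|E|\log|E|$ steps, however slowly the base chain mixes.

**Random walk Metropolis:** Let $\mu$ have an unnormalized density $\rho>0$ on $\mathbb R^d$ or on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $P$ be the Metropolis kernel whose proposal is uniform on the ball of radius $\eta$, with $\eta\le1/2$ on the torus. For a $C^1$ vector field $V$, define
$$\xi_V(x,y)=\frac{d+1}{\min\{\rho(x),\rho(y)\}}\left\{\Big(1-\frac{|y-x|}{\eta}\Big)\nabla\!\cdot V(x)+\frac{V(x)\cdot(y-x)}{\eta\,|y-x|}\right\}\tag{8}$$
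for $0<|y-x|<\eta$, and $\xi_V=0$ otherwise.

**Lemma 5.2.** $\operatorname{div}\xi_V=(\nabla\!\cdot V)/\rho$.

So features of this form have an explicit $\phi$. For $\rho\in C^1$ and $V=\rho g$, the divergence is the Stein operator
$$\mathcal Ag=\nabla\!\cdot g+g\cdot\nabla\log\rho.$$
The normalizing constant cancels, and the walk of Remark 3.3 needs one evaluation of $\rho$ and its gradient per step.

Let $\psi:\mathbb R^d\to\ell^2$ be $C^1$, with $\|\psi\|\le1$ and $\|\partial_i\psi\|\le1$. For $h=(h_1,\dots,h_d)\in(\ell^2)^d$, let $g_h$ be the vector field with components $\langle h_i,\psi\rangle$.

**Corollary 5.3 (Stein classes).** *Let $\rho\in C^1(\mathbb R^d)$. In each case below there are explicit features, independent of $f$, with the stated property.*

*(a) If $|\nabla\log\rho|\le L$, then every $f=\mathrm{const}+\mathcal Ag_h$ satisfies*
$$\mathrm{err}_n(f)\le C\,d\,e^{L\eta}\big(\sqrt d+L+\eta^{-1}\big)\,\|h\|\,\frac{\sqrt{\log n}}{n}.$$

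*(b) If $|\nabla\log\rho(x)|\le L(1+|x|)$ and $\int e^{t|x|}d\mu<\infty$ for all $t$, then every such $f$ satisfies $\mathrm{err}_n(f)=O(n^{-1+\epsilon})$ for all $\epsilon>0$.*

*(c) If $P$ has a spectral gap, then $\mathrm{err}_n(f)=o(n^{-1/2})$ for every $f\in L^2(\mu)$.*

With $\psi\equiv1$, part (a) stores $d$ numbers and balances the score, the statistic used by Hu et al. (2026a).

**Optimal rates:** On $\mathbb T^d$, write $\|F\|_{H^m}^2=\sum_{k\ne0}|k|^{2m}F_k^2$, where $F_k$ are the coefficients of $F$ in the real orthonormal Fourier basis.

**Corollary 5.4 (Sobolev classes).** *Let $\rho\ge1$ on $\mathbb T^d$. There are explicit features, independent of $m$, such that for every $m\ge0$ and $f\in L^2(\mu)$,*
$$\mathrm{err}_n(f)\le C_d\log^{3/2}(n/\eta)\left(n^{-1/2-m/d}+\frac1{\eta n}\right)\|\bar f\rho\|_{H^m},$$
*provided $m\ge d/2-1$ or $n\ge\eta^{-d}$. The constant $C_d$ depends only on $d$.*

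Both terms are necessary, and so is the logarithm in Theorem 4.2(a). Part (a) of the next result is the classical bound of Bakhvalov (1959).

**Proposition 5.5 (Lower bounds).** *In (a) and (b), let $\mu$ be uniform on $\mathbb T^d$.*

*(a) Every randomized estimator using $n$ evaluations of $f$ has root mean square error at least $c_{d,m}n^{-1/2-m/d}$ for some smooth $f$ with $\|f\|_{H^m}\le1$. Here $c_{d,m}>0$.*

*(b) For every process with steps of length at most $\eta$ and every $n$, there are $n'\in\{n,n+\lceil1/(8\eta)\rceil\}$ and $f\in\{\cos2\pi x_1,\sin2\pi x_1\}$ such that $\mathrm{err}_{n'}(f)\ge1/(32\eta n')$.*

*(c) Let $\mu$ be uniform on $\{-1,1\}$, let $P(x,\cdot)=\mu$, and let $f(x)=x$. Consider any process that, at each step, either stays or moves to one fresh draw from $P$. Then $\limsup_n|S_n(f)|/\log_2n\ge1/8$ almost surely.*

In (c), $f=\phi$ for $\omega(x,y)=(x-y)/2$. Thus the pathwise rate $\log n/n$ is optimal among accept–reject rules. The walk of Ding and Anantharam (2026) has a smaller logarithm on finite spaces, but it chooses among all neighbors at each step.

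For the functions in (b), the base chain has asymptotic variance of order $\eta^{-2}$. Corollary 5.4 therefore gives the quadratic gain in both step size and accuracy announced in Section 1.

## 6 Conclusion

Self-repellence can eliminate asymptotic variance on any standard Borel state space. Its finite-time error is controlled by how well the features approximate the integrand. The proofs rest on an explicit stationary law for a discrete-time walk and its memory. Our bounds count steps rather than arithmetic operations, and we have not optimized the constants. We do not know whether the factor $\sqrt{\log n}$ in Theorem 4.1 can be removed.

## A Proof of results in Section 3

**Proof of Lemma 3.1.** We have $\beta(z)=1+z/2+\sum_{k\ge1}B_{2k}z^{2k}/(2k)!$, where the Bernoulli numbers satisfy $|B_{2k}|/(2k)!\le4(2\pi)^{-2k}$. Hence $|\beta-1|\le0.3$ and $|\beta'|\le1$ on $\mathbb D$. This gives the bounds on $a_s$ and $\dot a_s$.

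If $U,Y$ are independent $N(0,s)$ variables, then $U+iY$ is rotation invariant. The function $\beta-1$ has mean zero on each circle in $\mathbb D$ centered at the origin. Thus $\mathbb E\,a_s(U)=1$.

Write $\check\beta(z)=\beta(-z)$. Direct calculation gives
$$\beta-\check\beta=z,\qquad e^{-z}\beta=\check\beta,\qquad e^{-z}\beta'=\beta'-1+\check\beta.\tag{9}$$
These prove (5)–(7) when $s=0$.

Now let $s>0$ and $\delta=e^{-0.08/s}$. By symmetry of $Y$,
$$a_s(-u)=1+T_s(\check\beta-1)(u),\qquad a_s(u)-a_s(-u)=u\,T_s1(u).\tag{10}$$
For real $|w|\le0.3$, the point $w+iY$ lies in $\mathbb D$ whenever $|Y|\le0.4$. Therefore
$$0\le1-T_s1(w)\le2\delta.\tag{11}$$
This proves (5).

Let $F$ be holomorphic near $\mathbb D$, and let $\Gamma_w$ be the upward vertical chord of $\mathbb D$ through $w$. Then
$$T_sF(w)=\frac1{i\sqrt{2\pi s}}\int_{\Gamma_w}F(z)\,e^{(z-w)^2/(2s)}\,dz.$$
We also have
$$e^{-u-s/2}e^{(z-u-s)^2/(2s)}=e^{-z}e^{(z-u)^2/(2s)}.$$
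So $e^{-u-s/2}T_sF(u+s)$ and $T_s(e^{-z}F)(u)$ are integrals of the same holomorphic function, over $\Gamma_{u+s}$ and $\Gamma_u$ respectively. By Cauchy's theorem, their difference is an integral over the two arcs of $\partial\mathbb D$ between these chords.

On those arcs, $\operatorname{Re}z\in[u,u+s]\subset[-0.3,0.3]$ and $|\operatorname{Im}z|\ge0.4$. Each arc has length at most $1.25s$, and $|e^{(z-u)^2/(2s)}|\le e^{s/2}\delta$ there. Consequently,
$$\big|e^{-u-s/2}T_sF(u+s)-T_s(e^{-z}F)(u)\big|\le C\delta\sup_{\mathbb D}|F|.$$
Taking $F=\beta$ and using (9)–(11) proves (6). Taking $F=\beta'$ proves (7). ∎

**Proof of Theorem 3.2.** By Lemma 3.1, $a(x,\cdot)$ and $b(x,\cdot)$ are probability densities relative to $\gamma$. It suffices to show that the move sends $a\,d\mu\,d\gamma$ to $b\,d\mu\,d\gamma$, and that the update sends it back. The position then has law $\mu$, so redrawing the memory starts the next epoch with the required law.

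*The move.* All densities here are relative to $\mu\otimes\gamma$. Accepted proposals arrive with density $J_\theta^-$. Rejections without a flip have density
$$H=a-J_\theta^+-\max(\Delta,0)=\min\{a-J_\theta^+,\ b-J_\theta^-\}\ge0.1.\tag{12}$$
Changing the sign of $\theta$ exchanges $a$ and $b$, and replaces $J_\theta$ by $1-J_\theta$. Thus $\Delta$ is odd in $\theta$, and flips arrive with density $\max(-\Delta,0)$. The total is
$$J_\theta^-+H+\max(-\Delta,0)=b.$$

*The update.* Fix $x$, and consider the involution $\iota(\theta)=-\theta-v$. By the Cameron–Martin formula, the image of $b\,d\gamma$ under $\iota$ has density $e^{-u-s/2}a_s(u+s)$. The minimum of these two measures is invariant under $\iota$. Hence applying $\iota$ with the probability specified in the update, and otherwise staying, preserves $b\,d\gamma$.

Follow this operation by an unconditional sign change. The outcome is $\theta+v$ on acceptance and $-\theta$ on rejection, which is exactly the update. The resulting law is $a\,d\gamma$.

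*Flips.* In epoch $j$, put $\varepsilon=e^{-1/(200\alpha^2)}\le N_j^{-4}$. Since $s\le4\alpha^2$, the errors in Lemma 3.1 are at most $C\varepsilon$. Gaussian tail bounds give, uniformly in $x$ and $y$,
$$\int(1+|u|)\mathbf 1\{|u|>\tfrac14\}\,d\gamma\le C\varepsilon,\qquad \int\big|w-[w]\big|\,d\gamma\le C\varepsilon,\tag{13}$$
where $w=\alpha\langle\theta,\omega(x,y)\rangle$.

For each $x$, we have $u=\operatorname{div}w$ for $\gamma$-almost every $\theta$, by $L^2$ convergence of the defining series. Therefore
$$\Delta=(a-b-u)+\operatorname{div}(w-[w]).$$
By (5) and (13), $\int|\Delta|\,d\gamma\le C\varepsilon$. This bounds the probability of a flip in the move.

Given $X_k=x$, a flip in the update has density $\max\{a_s(-u)-e^{-u-s/2}a_s(u+s),0\}$ relative to $\gamma$. By (6) and (13),
$$\mathbb P\big(\text{update }k\text{ flips, or }|u(X_k,\theta_k')|>\tfrac14\ \big|\ X_k\big)\le CN_j^{-4}.\tag{14}$$
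This completes the proof. ∎

## B Proof of results in Section 4

We treat the two terms of the oracle inequality separately. The first is a telescoping sum.

**Lemma B.1.** $\|S_n(\langle h,\phi\rangle)\|_2\le C\|h\|\sqrt{\log(N_0+n)}$.

*Proof.* For a step $k$ in epoch $j$, let
$$D_k=\alpha_j\langle h,\phi(X_k)\rangle-\langle\theta_k,h\rangle+\langle\theta_k^-,h\rangle.$$
Then $D_k=0$ almost surely unless the step contains a flip. The laws of $\theta_k$ and $\theta_k^-$ are bounded by $1.3\gamma$, so $\|D_k\|_4\le C\|h\|$. Hölder's inequality and Theorem 3.2 give $\|D_k\|_2\le C\|h\|/N_j$.

For $N_{j-1}<l\le N_j$, we have
$$\alpha_j\sum_{k=N_{j-1}+1}^{l}\langle h,\phi(X_k)\rangle=\langle\theta_l,h\rangle-\langle\theta_{N_{j-1}+1}^-,h\rangle+\sum_{k=N_{j-1}+1}^{l}D_k.\tag{15}$$
The right side has $L^2$ norm at most $C\|h\|$. Thus a full or partial epoch contributes at most $C\|h\|\sqrt{\log N_j}$. These bounds grow geometrically in $j$, and the epoch containing $n$ satisfies $\log N_j\le2\log(N_0+n)$. ∎

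The remainder is a difference of a backward and a forward martingale, up to small errors.

**Lemma B.2.** *If $r=\operatorname{div}\xi$ with $\xi\in L^2(Q)$, then $\|S_n(r)\|_2\le C\sqrt n\,\|\xi\|_{L^2(Q)}$. If $P$ is reversible, then also*
$$\limsup_{n\to\infty}n^{-1/2}\|S_n(r)\|_2\le\sigma_{\bar P}(r).$$

*Proof.* Write $\dot a(x,\theta)=\dot a_s(u)$. For move $k$, starting at $(x,\theta)$, define
$$\Xi_k=\begin{cases}\xi(x,y)/J_\theta(x,y),&\text{if the proposal }y\text{ is accepted},\\[2pt] \big(r(x)\dot a(x,\theta)-\xi^+(x)\big)/H(x,\theta),&\text{if it is rejected without a flip},\\[2pt] 0,&\text{if the move flips}.\end{cases}$$
By (12) and Theorem 3.2,
$$\mathbb E\,\Xi_k^2=\int\frac{\xi^2}{J_\theta}\,dQ\,d\gamma+\int\frac{(r\dot a-\xi^+)^2}{H}\,d\mu\,d\gamma\le C\|\xi\|_{L^2(Q)}^2.\tag{16}$$

Weight the law of the move by $\Xi_k$. The starting pair then has signed density $\xi^++(r\dot a-\xi^+)=r\dot a$. The ending pair has signed density $\xi^-+(r\dot a-\xi^+)=r(\dot a-1)$. Hence
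$$p_k:=\mathbb E[\Xi_k\mid X_{k-1},\theta_k^-]=\frac{r\dot a}{a}(X_{k-1},\theta_k^-),$$
$$q_k:=\mathbb E[\Xi_k\mid X_k,\theta_k']=\frac{r(\dot a-1)}{b}(X_k,\theta_k').$$
It follows that $p_{k+1}-q_k=r(X_k)(1+R_k)$, where
$$R_k=\frac{\dot a}{a}(X_k,\theta_{k+1}^-)-\frac{\dot a-1}{b}(X_k,\theta_k')-1.$$
Each ratio uses the value of $\alpha$ for its own step. We always have $|R_k|\le C$.

Suppose that $k$ is not the last step of its epoch $j$, and that the event in (14) does not occur. Then $\theta_{k+1}^-=\theta_k'+v$. With $u=u(X_k,\theta_k')$, equations (6) and (7) give
$$|R_k|=\left|\frac{\dot a_s(u+s)}{a_s(u+s)}-\frac{\dot a_s(u)-1+a_s(-u)}{a_s(-u)}\right|\le CN_j^{-4}.$$
Because (14) is conditional on $X_k$, we obtain $\|r(X_k)R_k\|_2\le CN_j^{-2}\|r\|_2$ for every step other than the last of an epoch. At most $C\log(1+n)$ epochs end by time $n$. Therefore
$$\sum_{k=1}^n\|r(X_k)R_k\|_2\le C\|r\|_2\log(1+n).\tag{17}$$

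Summing $p_{k+1}-q_k$ yields
$$S_n(r)=\sum_{k=1}^n(\Xi_k-q_k)-\sum_{k=1}^n(\Xi_k-p_k)+p_{n+1}-p_1-\sum_{k=1}^nr(X_k)R_k.\tag{18}$$
By the Markov property, $\Xi_k-p_k$ has mean zero given the history up to the start of move $k$. Likewise, $\Xi_k-q_k$ has mean zero given $(X_k,\theta_k')$ and all later variables. Each of the first two sums therefore has pairwise orthogonal terms. Equations (16)–(18) and $\|r\|_2\le2\|\xi\|_{L^2(Q)}$ prove the first assertion.

For the second, let $P$ be reversible and take the minimizing $\xi$. It is antisymmetric, so $\xi^+=r/2$. As $k\to\infty$, we have $\alpha\to0$. For fixed $x,y$, it follows that $J_\theta\to1/2$, $a\to1$, $b\to1$ and $\dot a\to1/2$ in $\gamma$-probability. Dominated convergence gives
$$\mathbb E\,\Xi_k^2\to2\|r\|_{-1}^2,\qquad \mathbb E\,p_k^2\to\tfrac14\|r\|_2^2,\qquad \mathbb E\,q_k^2\to\tfrac14\|r\|_2^2.$$
By (3), both $\mathbb E(\Xi_k-p_k)^2$ and $\mathbb E(\Xi_k-q_k)^2$ tend to $\sigma_{\bar P}^2(r)/4$. Apply the triangle inequality to (18). ∎

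**Proof of Theorem 4.1.** Write $\bar f=\langle h,\phi\rangle+r$. There is nothing to prove if $\|r\|_{-1}=\infty$. Otherwise apply Lemma B.1 to the first term and Lemma B.2 to the second, and divide by $n$. ∎

**Proof of Theorem 4.2.** (a) Theorem 4.1 with $h=0$ gives $\mathrm{err}_n(f)^2=O(1/n)$. Hence $\hat\mu_{l^2}(\bar f)\to0$ almost surely as $l\to\infty$. Since every $X_k$ has law $\mu$,
$$\Big\|\,l^{-2}\sum_{l^2<k\le(l+1)^2}|\bar f(X_k)|\,\Big\|_2\le\frac{3\|\bar f\|_2}{l}.$$
These bounds are square summable, so convergence holds along all $n$.

Now let $\bar f=\langle h,\phi\rangle$. By Theorem 3.2 and the Borel–Cantelli lemma, almost surely there are finitely many flips, and
$$\max\{|\langle\theta_k,h\rangle|,\,|\langle\theta_k^-,h\rangle|\}\le2\|h\|\sqrt{\log k}$$
for all large $k$. By (15), every sufficiently late epoch, full or partial, contributes at most $120\|h\|\log N_j$ to $|S_n(\bar f)|$. Summing this geometric sequence proves the claim.

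(b) For fixed $h$, Lemma B.1 gives $\|S_n(\langle h,\phi\rangle)\|_2=o(\sqrt n)$. Apply the second assertion of Lemma B.2 to $\bar f-\langle h,\phi\rangle$, and take the infimum over $h$. ∎

**Proof of Corollary 4.3.** The minimizing $\xi$ with $\operatorname{div}\xi=\bar f$ lies in the closure of the range of $\partial$. Since $\partial$ is bounded, the functions $\langle h,\omega\rangle=\frac12\partial\langle h,\psi\rangle$ are dense in that closure. Thus
$$\inf_h\|\bar f-\langle h,\phi\rangle\|_{-1}\le\inf_h\|\xi-\langle h,\omega\rangle\|_{L^2(Q)}=0.$$
In Theorem 4.1, first let $n\to\infty$ with $h$ fixed, and then take the infimum over $h$. ∎

## C Proof of results in Section 5

**Proof of Corollary 5.1.** The minimizing $\xi$ for $\bar f$ is antisymmetric. Hence $\xi=\langle h,\omega\rangle$ for some $h$ with $\|h\|^2=\|\bar f\|_{-1}^2/(2Q_*)$. Apply Theorem 4.1 with this $h$ and with $h=0$, and use (3). ∎

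**Proof of Lemma 5.2.** Let $W$ be the volume of the ball of radius $\eta$. The function
$$\kappa(z)=\frac{d+1}{W}\max\{1-|z|/\eta,\,0\}$$
is an even, Lipschitz probability density supported on that ball. By (8),
$$\rho(x)\,dx\,P(x,dy)\,\xi_V(x,y)=\nabla_x\!\cdot\big(\kappa(x-y)V(x)\big)\,dx\,dy.$$
Integrating over $y$ gives $\rho\,\xi_V^+=\nabla\!\cdot V$. Integrating over $x$ gives $\xi_V^-=0$. ∎

**Proof of Corollary 5.3.** (a) Collect the functions $\xi_{\rho\psi_l\mathbf e_i}$, for $i\le d$ and $l\ge1$, into one vector. For $|y-x|<\eta$, we have $\rho(x)/\min\{\rho(x),\rho(y)\}\le e^{L\eta}$. By (8), this vector has norm at most
$$K=(d+1)e^{L\eta}(\sqrt d+L+\eta^{-1}).$$
Divide it by $K$ to obtain $\omega$. Lemma 5.2 gives $\mathcal Ag_h=\langle Kh,\phi\rangle$, which has mean zero. Apply Theorem 4.1.

For (b) and (c), we localize. Choose smooth cutoffs $0\le\chi_j\le1$, for $j\ge1$, that equal one on $|x|\le j$, vanish on $|x|\ge j+1$, and satisfy $|\nabla\chi_j|\le2$. Put
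$$L_j=\sup_{|x|\le j+1+\eta}|\nabla\log\rho(x)|,\qquad K_j=(d+1)e^{L_j\eta}(\sqrt d+2+L_j+\eta^{-1}).$$
Let $\omega$ have coordinates $\xi_{\rho\chi_j\psi_l\mathbf e_i}/(2jK_j)$. The estimate from (a) gives $\|\omega\|^2\le\sum_j(2j)^{-2}<1$.

(b) Constants in this paragraph may depend on $\rho,d,\eta,h$. Let $c=L\eta+1$. For each $j$, the function $\mathcal A(\chi_jg_h)$ equals $\langle h',\phi\rangle$ for some $h'$ with $\|h'\|=2jK_j\|h\|=O(e^{cj})$.

The remainder $\mathcal A((1-\chi_j)g_h)$ is the divergence of $\xi_{\rho(1-\chi_j)g_h}$. The field $g_h$ and its derivatives are bounded. By (8), the squared $L^2(Q)$ norm of this function is therefore
$$O\Big(\int_{|x|\ge j}(1+|x|)^2e^{L\eta|x|}\,d\mu\Big)=O(e^{-tj})$$
for every $t>0$. Choose $j=\lceil\epsilon\log n/(2c)\rceil$ and $t=2c/\epsilon$. Theorem 4.1 gives error $O(n^{-1+\epsilon/2}\sqrt{\log n}+n^{-1})$.

(c) Choose $\psi$ with $\langle\psi(x),\psi(z)\rangle=e^{-|x-z|^2/2}$. Because of the spectral gap, $\|\cdot\|_{-1}$ is bounded by a multiple of $\|\cdot\|_2$ on mean-zero functions. By Theorem 4.1, it suffices to show that any $F\in L^2(\mu)$ orthogonal to all coordinates of $\phi$ is constant.

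For such an $F$, consider the compactly supported distribution of order one
$$\varphi\longmapsto\int F\,\partial_i(\rho\chi_j\varphi)\,dx.$$
It vanishes on all translates of the Gaussian, so its Fourier transform vanishes and it is zero. Given $\zeta\in C_c^\infty$, take $j$ large and $\varphi=\zeta/\rho\in C_c^1$. Then $\int F\,\partial_i\zeta\,dx=0$ for all $i$ and $\zeta$. Hence $F$ is constant. ∎

**Proof of Corollary 5.4.** Let $e_k$, $k\in\mathbb Z^d\setminus\{0\}$, be the real Fourier basis. Set
$$V_k=-\frac{\nabla e_k}{4\pi^2|k|^2},\qquad \tau_k=1+\frac1{\eta|k|}.$$
The fields $V_k$ are orthogonal in $L^2(dx)$, with $\nabla\!\cdot V_k=e_k$ and $|V_k|\le1/|k|$. Since $\rho\ge1$, formula (8) gives
$$|\xi_{V_k}|\le C_d\tau_k,\qquad \|\xi_V\|_{L^2(Q)}\le C_d\big(\|\nabla\!\cdot V\|_{L^2(dx)}+\eta^{-1}\|V\|_{L^2(dx)}\big).\tag{19}$$
Define
$$\omega_k=\frac{c_d\,\xi_{V_k}}{\tau_k|k|^{d/2}\log(1+|k|)}.$$
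The series $\sum_k|k|^{-d}\log^{-2}(1+|k|)$ converges, so $\|\omega\|\le1$ for a suitable $c_d>0$.

We may assume that $F=\bar f\rho$ lies in $H^m$. It has Lebesgue mean zero, so $\bar f=\sum_kF_ke_k/\rho$, with convergence in $L^2(\mu)$. Put $M=\max\{n^{1/d},\eta^{-1}\}$.

By Lemma 5.2, the terms with $|k|\le M$ sum to $\langle h,\phi\rangle$, where
$$\|h\|\le C_d\log(1+M)\max_{1\le|k|\le M}\big(\tau_k|k|^{d/2-m}\big)\|F\|_{H^m}\le C_d\log(1+M)\big(\eta^{-1}+M^{d/2-m}\big)\|F\|_{H^m}.$$
If $n\ge\eta^{-d}$, then $M^{d/2-m}=n^{1/2-m/d}$. Otherwise $M=\eta^{-1}$ and $m\ge d/2-1$, so $M^{d/2-m}\le\eta^{-1}$.

The remaining terms form the divergence of $\sum_{|k|>M}F_k\xi_{V_k}$. By (19), orthogonality and $\eta M\ge1$, this series converges in $L^2(Q)$ and has norm at most
$$C_dM^{-m}\|F\|_{H^m}\le C_dn^{-m/d}\|F\|_{H^m}.$$
Insert both estimates in Theorem 4.1. ∎

**Proof of Proposition 5.5.** (a) Divide the torus into $K$ congruent cubes, with $2n\le K\le C_dn$. In each cube place a rescaled copy of a fixed smooth bump with positive integral. Give the bumps independent uniform signs and amplitude $cK^{-m/d}$.

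For small $c=c(d,m)$, every resulting function has $H^m$ norm at most one. This follows by differentiation for integer $m$, and by interpolation otherwise. Conditional on the evaluations, at least $n$ signs remain independent and uniform. Each contributes a term of size at least $c'K^{-1-m/d}$ to the integral. The mean square error averaged over the signs is therefore at least $c'^2nK^{-2-2m/d}$.

(b) Let $l=\lceil1/(8\eta)\rceil$ and $E(x)=e^{2\pi ix_1}$. The phases of $E(X_{n+1}),\dots,E(X_{n+l})$ all lie within $\pi/4$ of the first. Thus $|S_{n+l}(E)-S_n(E)|\ge l/\sqrt2$, and
$$|S_n(E)|^2+|S_{n+l}(E)|^2\ge l^2/4.$$
One of the four real and imaginary parts has second moment at least $l^2/16$. Divide by $n'$ to conclude.

(c) Let $l=\lfloor\frac12\log_2n\rfloor$. The probability that the first $n$ draws contain no run of $l$ ones is at most $\exp(-\lfloor n/l\rfloor n^{-1/2})$, which is summable over large $n$. Almost surely, such a run therefore exists for all large $n$.

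During the run, the process stays at $-1$ for an initial stretch and at $+1$ afterwards. One of these stretches has length at least $l/2$. Hence $\max_{k\le n}|S_k(f)|\ge l/4$ for all large $n$, which proves the claim. ∎
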